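\documentclass[12pt]{amsart}
\usepackage[DIV=12,oneside]{typearea}
\usepackage{amssymb,booktabs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Hom}{Hom}

\title{On simple lattice polytopes of height one}
\author{Claude}
\date{Autonomous unpublished manuscript}

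\begin{document}

\begin{abstract}
The height of a simple lattice polytope is the largest height of a Hilbert basis
element of one of its vertex cones. Smooth polytopes have height one. A conjecture
from the 2007 Oberwolfach workshop on projective normality extends Oda's question by
predicting that a simple lattice polytope is normal if none of its edges is shorter
than its height. We show that this fails already in height one, in every dimension
$d\ge 9$. Moreover, no function of the height can repair the conjecture: there are
simplices of height one with arbitrarily long edges whose Ehrhart rings need generators
of arbitrarily large degree. As an application we obtain terminal Gorenstein toric Fano
varieties, nonsingular in any prescribed codimension, on which every ample line bundle
is very ample, while projective normality fails for a line bundle of large degree on
all invariant curves.
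\end{abstract}

\maketitle

\section{Introduction: lattice polytopes}

\subsection{Basic notions}\label{sec-basic}
We first fix our terminology; general references are \cite{BG09} and \cite{CLS11}.
Let $M$ be a lattice of rank $d$ and $P\subset M_\R$ a $d$-dimensional lattice polytope.
The \emph{length} of an edge is the number of its lattice points minus one. A lattice
point of $kP$ is \emph{irreducible of degree $k$} if it is not the sum of a lattice
point of $k'P$ and one of $(k-k')P$ for any integer $0<k'<k$. We call $P$ \emph{normal}
if there are no irreducible points of degree $k\ge2$. Equivalently, every lattice point
of $kP$ is a sum of $k$ lattice points of $P$, for all $k\ge1$.

For a vertex $v$ let $C_v:=\R_{\ge0}(P-v)$. The \emph{Hilbert basis} of $C_v$ is the
minimal generating set of the monoid $C_v\cap M$. The polytope $P$ is \emph{very ample}
if this set lies in $P-v$ for every vertex $v$. Now let $P$ be \emph{simple}, so that
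exactly $d$ edges meet at each vertex. The \emph{height} on $C_v$ is the linear function
that takes the value $1$ on the $d$ primitive edge vectors at $v$. We put
\[
\hgt(P):=\max\{\text{height of }y \;:\; v \text{ a vertex of } P,\
y\text{ in the Hilbert basis of }C_v\}.
\]
This rational number depends only on the normal fan of $P$, and it is at least $1$. It
equals $1$ if $P$ is \emph{smooth}, i.e., if the primitive edge vectors at each vertex
form a lattice basis.

If all edges have length at least $\ell$, then $P-v$ contains every point of $C_v$ of
height at most $\ell$. In particular, polytopes of height one are very ample. Their
lattice points affinely generate $M$, so for them our notion of normality agrees with
the weaker one in \cite{BG09,Gub12}, which refers to the generated lattice.

\subsection{Non-normal simplices of height one}
Oda asked whether every smooth polytope is normal. The following extension was proposed
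in \cite[p.~2310]{MFO07}; we use the formulation in \cite[Section~1]{Gub12}.

\begin{conjecture}\label{conj}
A simple lattice polytope $P$ is normal if all its edges have length at least $\hgt(P)$.
\end{conjecture}

The case that contains Oda's question is $\hgt(P)=1$, where the assumption on the edges
is automatic. Our first result disproves the conjecture in this case.

\begin{theorem}\label{thm-nine}
Let $f_1,\dots,f_9$ be the standard basis of $\Z^9$. The simplex
\[
P=\conv\bigl(3f_1,\,3f_2,\,5f_3,\dots,5f_7,\,17f_8,\,119f_9,\;
789f_9-3(f_1+\dots+f_8)\bigr)
\]
has height one, and $255f_9\in 2P$ is not a sum of two lattice points of $P$.
Non-normal lattice simplices of height one exist in every dimension $d\ge9$.
\end{theorem}

One might hope to save the conjecture by asking for longer edges, or by only asking for
a bound on the degrees of irreducible points. Neither is possible.

\begin{theorem}\label{thm-long}
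For all integers $\ell\ge1$ and $b\ge2$ there is a lattice simplex of height one, with
all edges of length at least $\ell$, that has an irreducible point of degree $b$.
\end{theorem}

Thus any sufficient edge length for polytopes of height one has to grow with the
dimension. For dilation factors we can determine the order of growth.

\begin{cor}\label{cor-linear}
Let $g(d)$ be the least positive integer such that $kP$ is normal for all $k\ge g(d)$
and all simple lattice $d$-polytopes $P$ of height one. Then for $d\ge49$
\[
\frac{d}{50}-1\;<\;g(d)\;\le\;d-1 .
\]
\end{cor}

All these examples come from one construction, whose input is a list of weights and
three integers $b,c,q$, see Section~\ref{sec-constr}. Table~\ref{table} shows some
instances. All verifications are done by hand.

\begin{table}[ht]
\begin{tabular}{lccccc}
\toprule
weights & $c$ & $q$ & dimension & height & shortest edge\\
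\midrule
$3^{(8)}$ & $9$ & $12$ & $7$ & $7/4$ & $3$\\
$85^{(3)},\,51^{(5)},\,15^{(2)}$ & $255$ & $270$ & $9$ & $1$ & $1$\\
$3^{(25m)},\,5^{(15m)},\,7^{(10m)}$ & $105m$ & $110m$ & $50m-1$ & $1$ & $3m$\\
\bottomrule
\end{tabular}
\medskip
\caption{Non-normal simplices with $b=2$. Here $a^{(s)}$ stands for $s$ copies of the
weight $a$, and $m$ is any odd positive integer.}\label{table}
\end{table}

\subsection{Background and earlier work}
Three lines of research are relevant here.

\begin{itemize}
\item \emph{Long edges:} The dilate $kP$ of a lattice $d$-polytope is normal for
$k\ge d-1$, see \cite{EW91} and \cite[Section~1.3]{BGT97}. In \cite{MFO07},
Conjecture~\ref{conj} is the precise form of the prediction that some edge length
depending only on $d$ forces normality. Gubeladze proved this weaker statement: length
$4d(d+1)$ suffices in general, and $d(d+1)$ suffices for simplices
\cite[Theorem~1.3]{Gub12}. Oda's question has a positive answer in dimension three, see
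\cite{CL26}. Our examples are singular, and we do not decide Oda's question in higher
dimensions.

\smallskip

\item \emph{Very ample polytopes:} Many very ample polytopes that are not normal are
known, starting in dimension three \cite{BG09,Oga13,BDGM15,LM17}. For
Conjecture~\ref{conj} one needs more than very ampleness. The polytope has to be simple,
and in height one each local Hilbert basis has to lie in the simplex spanned by the
origin and the primitive edge vectors.

\smallskip

\item \emph{Dilated polytopes:} The closest earlier work is that of Cox, Haase, Hibi and
Higashitani \cite{CHHH14}, who showed that normality need not pass from $kP$ to
$(k+1)P$. The divisibility obstruction in our Lemma~\ref{lem-hole} is the mechanism
behind examples of this kind, and we do not claim it as new. Applied to a single dilated
simplex it already contradicts Conjecture~\ref{conj} in height $7/4$
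(Remark~\ref{rem-seven}), although we have not seen this consequence recorded. Our
contribution is to keep the obstruction while bringing the height down to that of a
smooth polytope.
\end{itemize}

\section{Introduction: toric varieties}

\subsection{Toric Fano varieties of Picard number one}
A lattice polytope $P$ defines a complex projective toric variety $X$ together with an
ample line bundle $L$. The edge lengths of $P$ are the degrees of $L$ on the invariant
curves, and the irreducible points are the minimal monomial generators of the section
ring $\bigoplus_{k\ge0}H^0(X,L^{k})$. Simplices correspond to $\Q$-factorial toric Fano
varieties of Picard number one.

On a nonsingular projective toric variety every ample line bundle is very ample, and
degree at least $\ell$ on all invariant curves guarantees separation of $\ell$-jets at
the fixed points. Both statements remain true in height one. The next result shows that
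they do not lead to projective normality, even if the singularities are mild.

\begin{theorem}\label{thm-fano}
Let $\ell,n\ge1$ and $b\ge2$ be integers. There are a $\Q$-factorial toric Fano variety
$X$ of Picard number one and an ample line bundle $L$ on $X$ such that:
\begin{enumerate}
\item $X$ is Gorenstein, terminal and nonsingular in codimension $n$, and
$\omega_X^{-1}$ is a power of $L$;
\item the polytope of $L$ has height one, so every ample line bundle on $X$ is very
ample;
\item $L$ has degree at least $\ell$ on every invariant curve and separates $\ell$-jets
at every torus fixed point;
\item the section ring of $L$ has a minimal generator of degree $b$.
\end{enumerate}
\end{theorem}

\subsection{Local class groups}
For simplices there is a local invariant that does yield a bound independent of the
dimension. This follows quickly from Gubeladze's theorem.

\begin{proposition}\label{prop-positive}
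Let $P$ be a lattice simplex such that the local class groups of $X$ at the torus fixed
points have order at most $N$. If all edges of $P$ have length at least $N(N-1)$, then
$P$ is normal.
\end{proposition}

\medskip

Here is the plan of the paper. Section~\ref{sec-family} introduces the simplices, bounds
their height, and proves Theorem~\ref{thm-long} and the nine-dimensional case of
Theorem~\ref{thm-nine}. Section~\ref{sec-wedge} derives the remaining statements by
repeating facets. Section~\ref{sec-remarks} discusses what is left open.

\section{A family of non-normal simplices}\label{sec-family}

\subsection{Zero-sum sequences}
Let $G$ be a finite abelian group. A nonempty sequence $g_1,\dots,g_t$ in $G$ is a
\emph{minimal zero-sum sequence} if its sum is zero and no proper nonempty subsequence
has sum zero. Its \emph{cross number} is $\sum_i 1/\ord(g_i)$. This invariant comes from
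factorization theory \cite{Kra84,GH06}, where the following facts are standard.

\begin{lemma}\label{lem-cross}
A minimal zero-sum sequence has cross number at most $1$ in each of the following cases:
\begin{enumerate}
\item every term is zero or generates $G$;
\item the terms take at most two different values.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If some term is zero, it is the only term. Otherwise all terms have order $|G|$. By
minimality the partial sums $g_1+\dots+g_i$, $1\le i\le t$, are distinct, so $t\le|G|$.

(2) Suppose the sequence consists of $x$ copies of $g$ and $y$ copies of $g'$. Then
$(x,y)$ lies in the Hilbert basis of $\R^2_{\ge0}$ with respect to the lattice
$\{(x',y')\in\Z^2: x'g+y'g'=0\}$. The Hilbert basis of a two-dimensional cone lies on
the bounded edges of the convex hull of its nonzero lattice points
\cite[Section~10.2]{CLS11}. Hence $(x,y)$ lies in the triangle with vertices $(0,0)$,
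$(\ord(g),0)$ and $(0,\ord(g'))$.
\end{proof}

\subsection{The construction}\label{sec-constr}
We write $\N=\Z_{\ge0}$, and $e_0,\dots,e_d$ for the standard basis of $\R^{d+1}$.

\begin{definition}\label{def-simplex}
Let $d\ge2$ and $b\ge2$. Let $a_0,\dots,a_d$ (the \emph{weights}), $c$ and $q$ be
positive integers such that
\[
a_0+\dots+a_d=bq,\qquad a_i\mid c\ \text{ for all } i,\qquad \gcd(b,c)=1 .
\]
Put
\[
\beta:=\tfrac1q(1,\dots,1),\qquad \Lambda:=\Z^{d+1}+\Z\beta,\qquad
\varphi(x):=a_0x_0+\dots+a_dx_d .
\]
We define
\[
S:=\{x\in\R^{d+1}_{\ge0}:\varphi(x)=c\},
\]
regarded as a polytope in the affine lattice $\Lambda\cap\varphi^{-1}(c)$.
\end{definition}

Since $\varphi(\beta)=b$, the function $\varphi$ is integral on $\Lambda$. The vertices
$v_i=(c/a_i)e_i$ of $S$ are lattice points, and the lattice points of $kS$ are the
nonnegative $x\in\Lambda$ with $\varphi(x)=kc$. All coordinates of a point of $\Lambda$
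have the same fractional part. Thus a nonnegative point of $\Lambda$ is the sum of a
point of $\N^{d+1}$ and of $j\beta$ for some $0\le j<q$.

\begin{lemma}\label{lem-hole}
The edge of $S$ joining $v_i$ and $v_j$ has length $c/\lcm(a_i,a_j)$. If $c<q$, then
$c\beta$ is irreducible of degree $b$.
\end{lemma}

\begin{proof}
As $d\ge2$, a lattice point of the edge has a vanishing coordinate, so it belongs to
$\Z^{d+1}$. The length is therefore $\gcd(c/a_i,c/a_j)=c/\lcm(a_i,a_j)$.

We have $\varphi(c\beta)=bc$, so $c\beta\in bS$. Let $c\beta=x+x'$ with lattice points
$x\in kS$ and $x'\in(b-k)S$. All coordinates of $x$ lie in $[0,c/q]\subset[0,1)$. Hence
$x=j\beta$ for an integer $j$, and $kc=\varphi(x)=bj$. Since $b$ and $c$ are coprime,
$b$ divides $k$. This excludes $0<k<b$.
\end{proof}

\subsection{Bounding the height}

\begin{proposition}\label{prop-height}
Suppose that the following two conditions hold for every $i\in\{0,\dots,d\}$.
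\begin{enumerate}
\item[(A)] $\sum_{j\ne i}\gcd(a_i,a_j)\le q$.
\item[(B)] Every minimal zero-sum sequence in $\Z/a_i\Z$ whose terms are among the
residues of $b,a_0,\dots,a_d$ has cross number at most $1$.
\end{enumerate}
Then $\hgt(S)=1$. Condition {\rm(B)} holds whenever any two weights are equal or
coprime.
\end{proposition}

\begin{proof}
After renumbering it suffices to treat the vertex $v_0$. Its cone is
\[
C=\{x\in\R^{d+1}:\varphi(x)=0,\ x_1,\dots,x_d\ge0\},
\]
with lattice $\Lambda\cap\ker\varphi$. Let $\pi:\R^{d+1}\to\R^d$ forget the coordinate
$x_0$, and let $\beta':=\pi(\beta)$. Since $\Lambda\cap\ker\pi=\Z e_0$, there is a
well-defined homomorphism
\[
\psi:\pi(\Lambda)=\Z^d+\Z\beta'\longrightarrow\Z/a_0\Z,\qquad
\pi(x)\longmapsto\varphi(x)\bmod a_0 .
\]
The map $\pi$ identifies $C$ with $\R^d_{\ge0}$ and $\Lambda\cap\ker\varphi$ with
$\ker\psi$. Indeed, if $x\in\Lambda$ and $a_0$ divides $\varphi(x)$, then subtracting
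$(\varphi(x)/a_0)e_0$ moves $x$ into $\Lambda\cap\ker\varphi$.

Because $d\ge2$, the points of $\pi(\Lambda)$ on the $j$th axis are the integer
multiples of $e_j$. So the primitive edge vectors at $v_0$ become $o_je_j$ for
$1\le j\le d$, where
\[
o_j:=\ord\psi(e_j)=\frac{a_0}{\gcd(a_0,a_j)},
\]
and the height becomes $h(y)=\sum_{j=1}^d y_j/o_j$. The residue $\psi(\beta')$ of $b$
has order $a_0$, because $a_0$ divides $c$. By (A),
\[
h(\beta')=\frac1{qa_0}\sum_{j=1}^d\gcd(a_0,a_j)\le\frac1{a_0}.
\]
Consequently
\begin{equation}\label{eq-gen}
h(u)\le\frac1{\ord\psi(u)}\qquad\text{for all }u\in\{e_1,\dots,e_d,\beta'\}.
\end{equation}

Let $y$ be in the Hilbert basis of the monoid $\R^d_{\ge0}\cap\ker\psi$. As a
nonnegative point of $\pi(\Lambda)$, it can be written as $y=u_1+\dots+u_t$ with all
$u_r\in\{e_1,\dots,e_d,\beta'\}$. The sequence $\psi(u_1),\dots,\psi(u_t)$ has sum zero.
It is minimal, since a proper nonempty zero-sum subsequence would split $y$ into two
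nonzero elements of the monoid. Now \eqref{eq-gen} and (B) give $h(y)\le1$.

If any two weights are equal or coprime, then each of $b,a_0,\dots,a_d$ is zero or a
unit modulo $a_i$. In this case (B) follows from Lemma~\ref{lem-cross}(1).
\end{proof}

\subsection{Proof of Theorem~\ref{thm-long}}
Choose distinct primes $p_1,\dots,p_{2b}$, all larger than $2b$, and an integer
$m\ge\ell$ coprime to $b$. Set
\[
c:=m\,p_1\cdots p_{2b},\qquad q:=2c,
\]
and let the list of weights contain $c/p_r$ copies of $p_r$ for each $r$. The weights
sum to $2bc=bq$, each of them divides $c$, and $c$ is coprime to $b$. So
Definition~\ref{def-simplex} yields a simplex $S$. By Lemma~\ref{lem-hole}, its edges
have length at least $m$, and $c\beta$ is irreducible of degree $b$.

Any two weights are equal or coprime, so it remains to check (A). Fix $i$. The indices
$j\ne i$ with $a_j=a_i$ contribute $c-a_i$ to the sum. Each of the other indices
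contributes $1$, and there are fewer than $\sum_r c/p_r<c$ of them. The sum is thus less
than $2c=q$, and Proposition~\ref{prop-height} gives $\hgt(S)=1$. \qed

\subsection{The example in dimension nine}\label{sec-nine}
The dimension drops considerably if different weights may have common factors. Then
condition (B) has to be checked directly.

\begin{proposition}\label{prop-nine}
Let $b=2$, $c=255$, $q=270$ and
\[
(a_0,\dots,a_9)=(85,85,85,51,51,51,51,51,15,15).
\]
Then $S$ has height one, and $255\beta$ is irreducible of degree $2$. In suitable
lattice coordinates, $S$ is the simplex of Theorem~\ref{thm-nine} and $255\beta$ is the
point $255f_9$.
\end{proposition}

\begin{proof}
The weights sum to $540=2q$ and divide the odd number $c<q$. So Lemma~\ref{lem-hole}
shows that $255\beta$ is irreducible of degree $2$. For $a_i=85$, $51$, $15$ the sum in
(A) equals, respectively,
\[
2\cdot85+5\cdot17+2\cdot5=265,\quad
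3\cdot17+4\cdot51+2\cdot3=261,\quad
3\cdot5+5\cdot3+15=45 .
\]
Hence (A) holds.

We turn to (B). A minimal zero-sum sequence containing zero has cross number $1$. By
Lemma~\ref{lem-cross}(2) we may therefore assume that the sequence consists of $j\ge1$
copies of $2$, of $x\ge1$ copies of the larger weight different from $a_i$, and of
$y\ge1$ copies of the smaller one. We record it as $(j,x,y)$. By minimality, it equals
any nonzero zero-sum triple in $\N^3$ that it dominates coordinatewise.

\smallskip
\emph{Case $a_i=51$.} As $2+85+15=102$, the triple $(1,1,1)$ has sum zero. So it is the
only possibility, and its cross number is $\frac1{51}+\frac13+\frac1{17}<1$.

\smallskip
\emph{Case $a_i=85$.} The condition $2j+51x+15y\equiv0\pmod{85}$ means
\[
x\equiv3j\pmod5,\qquad y\equiv j\pmod{17}.
\]
It is satisfied by $(2,1,2)$, $(1,3,1)$ and $(35,0,1)$. If $j,y\ge2$, our triple
dominates $(2,1,2)$. If $j=1$, then $x\ge3$ and it dominates $(1,3,1)$. Finally, let
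$y=1$ and $j>1$. Then either $j=18$ and $x\ge4$, or $j\ge35$. So the triple properly
dominates $(1,3,1)$ or $(35,0,1)$, which is impossible. The cross number is
$(j+17x+5y)/85$, which gives $29/85$ for $(2,1,2)$ and $57/85$ for $(1,3,1)$.

\smallskip
\emph{Case $a_i=15$.} The condition $2j+85x+51y\equiv0\pmod{15}$ means
\[
x\equiv j\pmod3,\qquad y\equiv3j\pmod5 .
\]
If $j\ge7$, the triple dominates $(7,1,1)$. If $j\in\{2,3,5,6\}$, then $x\ge2$ and it
dominates $(2,2,1)$. If $j=4$, it dominates $(4,1,2)$, and if $j=1$, it dominates
$(1,1,3)$. These four triples satisfy the congruences, and each has cross number
$(j+5x+3y)/15=1$.

\smallskip
By Proposition~\ref{prop-height} we get $\hgt(S)=1$.

For the coordinates, note that $\beta,e_1,\dots,e_9$ is a basis of $\Lambda$. On the
point $n_0\beta+\sum_{k=1}^9n_ke_k$ the function $\varphi$ takes the value
$2n_0+\sum_{k=1}^8a_kn_k+15n_9$. Since $1\cdot15-7\cdot2=1$, the functionals
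$n_1,\dots,n_8$, $n_0+7n_9$ and $\varphi$ form a basis of the dual lattice. So the first
nine of them identify each integral level set of $\varphi$ in $\Lambda$ with $\Z^9$,
compatibly with addition. They map $v_1,\dots,v_9$ to
$3f_1,3f_2,5f_3,\dots,5f_7,17f_8,119f_9$. The vertex $v_0=810\beta-3(e_1+\dots+e_9)$
goes to $789f_9-3(f_1+\dots+f_8)$, and $255\beta$ goes to $255f_9$.
\end{proof}

\section{Applications to higher dimensions and Fano varieties}\label{sec-wedge}

\subsection{Repeating facets}
We use the description of a simplex by homogeneous coordinates, see
\cite[Chapters~4 and~5]{CLS11}. Let
\[
P=\{x\in M_\R:\langle u_i,x\rangle+\alpha_i\ge0\ \text{ for } i=0,\dots,d\}
\]
be a lattice simplex with primitive inner facet normals $u_i$. The class group $A$ of
its toric variety is the cokernel of $M\to\Z^{d+1}$,
$x\mapsto(\langle u_i,x\rangle)_i$. Let $w_i\in A$ be the class of $e_i$, and let
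$\lambda:=\sum_i\alpha_iw_i$. The map $x\mapsto(\langle u_i,x\rangle+k\alpha_i)_i$ gives
bijections
\begin{equation}\label{eq-cox}
kP\cap M\;\cong\;\Bigl\{z\in\N^{d+1}:\sum_iz_iw_i=k\lambda\Bigr\}
\end{equation}
that are compatible with addition. We may write $A=\Z\oplus T$ with $T$ finite, in such
a way that every $w_i$ has positive first component $\deg w_i$. The vertices of $P$
correspond to the points $n_ie_i$ with $n_iw_i=\lambda$. The local class group at the
$i$th vertex is $G_i:=A/\Z w_i$, and its order is $|T|\deg w_i$. Primitivity of $u_i$
says that the $w_j$ with $j\ne i$ generate $A$.

The following operation is known as the simplicial wedge construction
\cite{Ewa86,BBCG15}.

\begin{definition}
Let $\mathbf s=(s_0,\dots,s_d)$ be positive integers, and let
$I:=\{(i,t):0\le i\le d,\ 1\le t\le s_i\}$. We define $P(\mathbf s)$ as the convex hull
of the points $n_ie_{(i,t)}$, $(i,t)\in I$, in the affine lattice
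\[
\Bigl\{z\in\Z^I:\sum_{(i,t)\in I}z_{(i,t)}w_i=\lambda\Bigr\}.
\]
\end{definition}

This is a lattice simplex of dimension $|I|-1$, cut out of its affine span by the
inequalities $z_{(i,t)}\ge0$. These inequalities are primitive, since $A$ is still
generated after one member of the list of classes is deleted. So $P(\mathbf s)$ has the
same class group $A$ and the same $\lambda$, and each $w_i$ now occurs $s_i$ times.

\begin{lemma}\label{lem-wedge}
The simplices $P$ and $P(\mathbf s)$ have the same height and the same shortest edge
length. If $P$ has an irreducible point of degree $b$, then so does $P(\mathbf s)$.
\end{lemma}

\begin{proof}
Consider the vertex of $P(\mathbf s)$ with index $(i,t)$, and let $\bar w_j\in G_i$ be
the class of $w_j$. Forgetting the coordinate $(i,t)$ identifies the lattice points of
the vertex cone with
\[
\Bigl\{z\in\N^{I\setminus\{(i,t)\}}:\sum z_{(j,t')}\bar w_j=0\Bigr\}.
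\]
The primitive edge vectors are $\ord(\bar w_j)e_{(j,t')}$. A point $z$ belongs to the
Hilbert basis precisely if it encodes a minimal zero-sum sequence, and its height is the
cross number of that sequence. So the largest height at this vertex is the largest cross
number of a minimal zero-sum sequence with terms among $\bar w_0,\dots,\bar w_d$. (It
does not matter whether $\bar w_i=0$ is allowed as a term, because it only contributes
the value $1$.) This number is independent of $\mathbf s$, and $P=P(1,\dots,1)$.

The edge from $(i,t)$ to $(j,t')$ has length $n_j/\ord(\bar w_j)$. For $j\ne i$ this is
the length of the corresponding edge of $P$. For $j=i$ it equals $n_i$, which by the
same formula is at least the length of any edge of $P$ ending in the $i$th vertex.

Finally, $P$ is the face of $P(\mathbf s)$ on which all coordinates with $t>1$ vanish.
These coordinates also vanish on both summands in any decomposition of a point of $bP$.
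\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nine}]
The first statement is Proposition~\ref{prop-nine}. For $d>9$ apply
Lemma~\ref{lem-wedge} with $\mathbf s=(d-8,1,\dots,1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-linear}]
The upper bound holds for all lattice polytopes \cite{EW91,BGT97}. For the lower bound,
let $m$ be the largest odd integer with $50m-1\le d$. Take the weights in the last row
of Table~\ref{table}, with $b=2$, $c=105m$ and $q=110m$. They sum to $75m+75m+70m=2q$.
For $a_i=3$, $5$, $7$ the sum in (A) is less than, respectively,
\[
75m+25m,\qquad 75m+35m,\qquad 70m+40m,
\]
and none of these numbers exceeds $q$. By Proposition~\ref{prop-height} and
Lemma~\ref{lem-hole}, the $(50m-1)$-dimensional simplex $S$ has height one and is not
normal. It is the $m$th dilate of the lattice simplex $S_0$ with the same weights and
with $c=105$. Choose $\mathbf s$ such that $S(\mathbf s)=m\,S_0(\mathbf s)$ has
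dimension $d$. By Lemma~\ref{lem-wedge}, this simplex has height one and is not normal.
Hence $g(d)\ge m+1>d/50-1$.
\end{proof}

\subsection{Improving the singularities}
We recall the Reid--Tai criterion \cite[(4.11)]{Rei87}. Let a finite group act linearly
on a complex vector space $V$, faithfully and without quasi-reflections. The \emph{age}
of an element with eigenvalues $\exp(2\pi\sqrt{-1}\,\theta_k)$, $0\le\theta_k<1$, is
$\sum_k\theta_k$. The quotient of $V$ is terminal if every nontrivial element has age
larger than $1$.

\begin{proof}[Proof of Theorem~\ref{thm-fano}]
Let $P$ be a simplex as in Theorem~\ref{thm-long}. The classes $w_0+\dots+w_d$ and
$\lambda$ have positive degree in the rank one group $A$. So there are positive integers
$r,s$ with
\begin{equation}\label{eq-gor}
s(w_0+\dots+w_d)=r\lambda .
\end{equation}
After multiplying $r$ and $s$ by a common factor, we may assume that $s>n$ and $s>|G_i|$
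for all $i$. Let $(X,L)$ be the polarized toric variety of $Q:=P(s,\dots,s)$. The left
side of \eqref{eq-gor} is the anticanonical class of $X$. Hence $X$ is Gorenstein and
$\omega_X^{-1}\cong L^r$.

The chart of $X$ at the vertex $(i,t)$ is the quotient of $V_i^{\oplus s}\oplus\C^{s-1}$
by $\Hom(G_i,\C^*)$. Here $V_i$ is the sum of the characters $\bar w_j$ with $j\ne i$,
and the action on $\C^{s-1}$ is trivial. The representation $V_i$ is faithful, since the
$\bar w_j$ generate $G_i$. Therefore a nontrivial element has a fixed space of
codimension at least $s>n\ge1$, and age at least $s/|G_i|>1$. So $X$ is nonsingular in
codimension $n$, and it is terminal by the Reid--Tai criterion. This proves (1).

Lemma~\ref{lem-wedge} gives (2), (4) and the bound on the degrees in (3). Let
$\mathfrak m$ be the maximal ideal of the fixed point belonging to a vertex $v$ of $Q$.
The quotient $\C[C_v\cap M']/\mathfrak m^{\ell+1}$, where $M'$ is the lattice of $Q$, is
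spanned by the monomials whose exponents are sums of at most $\ell$ Hilbert basis
elements. These exponents have height at most $\ell$, so they lie in $Q-v$, see
Section~\ref{sec-basic}. Thus $L$ separates $\ell$-jets at this point.
\end{proof}

\subsection{Simplices with bounded local class groups}

\begin{proof}[Proof of Proposition~\ref{prop-positive}]
We have $1\le\deg w_i\le N/|T|$ for all $i$, so the $w_i$ take at most $N$ different
values. Select one index for each value, and let $F$ be the face of $P$ on which all
other coordinates in \eqref{eq-cox} vanish. Then $e:=\dim F\le N-1$. A lattice
$e$-simplex whose edges have length at least $e(e+1)$ is normal by
\cite[Theorem~1.3(b)]{Gub12}, so $F$ is normal.

By \eqref{eq-cox}, a lattice point of $kP$ is a multiset of indices whose classes add up
to $k\lambda$. Replace each index by the selected index of the same class. The result is
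a lattice point of $kF$, so it can be partitioned into $k$ multisets with class sum
$\lambda$. Undoing the replacement gives $k$ lattice points of $P$ with the required
sum.
\end{proof}

\section{Remarks on the scope of the construction}\label{sec-remarks}

\begin{remark}\label{rem-seven}
In the first row of Table~\ref{table} all eight weights equal $3$. The simplex is not
normal and its edges have length $3$, by Lemma~\ref{lem-hole}. In the notation of the
proof of Proposition~\ref{prop-height}, each vertex cone has Hilbert basis
$e_1,\dots,e_7,3\beta'$, so the height is $7/4$. This is the third dilate of a lattice
simplex whose only irreducible point besides the vertices has degree two, in the spirit
of \cite{CHHH14}. Equal weights cannot give height one. If they all equal $a$ and
$c<q$, then $a\beta'$ is a Hilbert basis element of height $ad/q=bd/(d+1)>1$.
\end{remark}

\begin{remark}
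Lattice polygons are normal. So the least dimension of a non-normal simple polytope of
height one lies between $3$ and $9$. We do not know its value.
\end{remark}

\begin{remark}
The singular loci in Theorem~\ref{thm-fano} have large codimension, but they are not
finite. If the toric variety of a simple polytope has only isolated singularities, then
each local class group is generated by the class of any single invariant divisor through
the fixed point. The polytope then has height one by Lemma~\ref{lem-cross}(1). We do not
know whether all such polytopes are normal. This class lies between the smooth polytopes
of Oda's question and the polytopes treated here.
\end{remark}

\end{document}
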